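\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\renewcommand{\labelenumi}{(\alph{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Densification of the forest fire graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forest fire model was proposed by Leskovec, Kleinberg and Faloutsos to explain densification, the observation that the number of edges of a growing network is often a power, greater than one, of the number of vertices. The evidence that the model itself densifies has come from simulation.

We prove that, for every positive backward burning ratio, the graph almost surely densifies at a polynomial rate once the forward burning probability is large enough. The exponent approaches $2$ when both burning probabilities approach $1$. If burning vertices are processed in random order and the backward burning probability exceeds $2/3$, then with positive probability the number of edges is of order $n^2$ and the effective diameter stays at most $3$. One step in the proof of the last result adapts the vertex tracking and drift methods used by Jordan for the partial duplication graph.
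\end{abstract}

\section{Introduction}

Leskovec, Kleinberg and Faloutsos \cite{lkf05,lkf07} observed that in many evolving networks the number of edges grows like $n^a$, where $n$ is the number of vertices and $a>1$, and that typical distances do not grow. To explain this by a local mechanism they introduced the forest fire model. Each new vertex picks an existing vertex uniformly at random as its \emph{ambassador} and starts a fire there. A burning vertex ignites a geometric number of its out-neighbours and a geometric number of its in-neighbours, and the new vertex links to everything which burns. The two geometric distributions are governed by a forward burning probability $p$ and a backward burning probability $q=rp$, where $r$ is called the backward burning ratio.

The claim that this model densifies is based on simulations, and its rigorous analysis was left open in \cite{lkf05,lkf07}. The rigorous results of which we are aware concern distances. Mehrabian \cite{mehrabian} proved a logarithmic upper bound on the diameter. Kanade, Levi, Lotker, Mallmann-Trenn and Mathieu \cite{kanade} studied a version without backward burning, and showed that the expected distance to the initial graph is bounded when burning is strong and logarithmic when it is weak. We know of no earlier proof of polynomial densification for any $p,q<1$. One difficulty is that the model is not monotone: an extra edge can divert a fire to a place where it dies.

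We will show that polynomial densification occurs for some $p<1$ if and only if $r>0$. In an explicit range of parameters, and for a particular order of burning, we also find the exact order of the number of edges and bound the effective diameter.

One step in our proof of quadratic growth draws on Jordan's work \cite{jordan} on the partial duplication graph. He follows a tracked vertex, which moves to its child whenever it has one. Its degree is a birth and catastrophe chain whose generator has the eigenvector $x_k=k$, and after weighting by this eigenvector the chain is controlled by Foster--Lyapunov test functions. In the forest fire model the degree of a tracked vertex is not Markov. Our bound on the mean size of a fire resembles the eigenvector relation, as an inequality summed over the vertices. For quadratic growth, we track the number of generations since an ancestor joined a large clique. This quantity can be compared with a birth and catastrophe chain, and a test function shows that it stays small for most vertices.

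\subsection{Other densifying models}

Densification is known for several models in which the expected number of edges can be calculated directly. These include community guided attachment \cite{lkf07}, Kronecker graphs \cite{kronecker} and the affiliation networks of Lattanzi and Sivakumar \cite{affiliation}. Closer to our setting are models in which a new vertex copies each edge of a random vertex with a fixed probability. These densify when that probability exceeds $1/2$; see Hermann and Pfaffelhuber \cite{hp} and Lambiotte, Krapivsky, Bhat and Redner \cite{lambiotte}. For more recent work on their degrees see Barbour and Lo \cite{barbourlo}, who develop the tracking method, and Dey, Maitra, Manthripragada and Terlov \cite{dey}. In copying models the expected degree of a new vertex is an affine function of the degree of its parent. The expected size of a fire, in contrast, depends on the whole graph.

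\section{Definitions and results}

We use the version of the model in \cite{lkf07}, with parameters $p,q\in[0,1)$. The graph $G_n$ has vertex set $\{1,\ldots,n\}$, and its edges point from newer vertices to older ones. We write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree, $d(v)$ for their sum, and $e_n$ for the number of edges. Distances, adjacency and cliques refer to the underlying undirected graph.

A \emph{fire} from $w$ is defined as follows. Initially $w$ is burned and waiting. As long as some vertex is waiting, one such vertex $u$ is \emph{processed}, and ceases to wait. To process $u$, we draw fresh independent variables $X$ and $Y$ with
$$\pr(X\geq k)=p^k,\qquad \pr(Y\geq k)=q^k\qquad(k\geq0),$$
and select uniformly $X$ unburned out-neighbours and $Y$ unburned in-neighbours of $u$, taking all of them if there are too few. The selected vertices become burned and waiting. We write $S$ for the final set of burned vertices.

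The graph $G_1$ is a single vertex. To form $G_{n+1}$, we run a fire in $G_n$ from a uniformly chosen ambassador and add an edge from $n+1$ to each vertex of $S$. The history up to $G_n$ is denoted by $\F_n$.

It remains to say which waiting vertex is processed next. Our first theorem holds for any rule which depends only on the past and on independent randomness, including breadth first and depth first search.

\begin{thm}\label{main}
For any order of processing, the following hold.
\begin{enumerate}
\item If $\mu=\frac p{1-p}+\frac q{1-q}<1$ then $\limsup e_n/n\leq1/(1-\mu)$ almost surely. If $q=0$ then $\log e_n/\log n\to1$ almost surely.
\item For every $q_0\in(0,1)$ there are $a>1$ and $p_0<1$ such that, whenever $p\geq p_0$ and $q\geq q_0$,
\begin{equation}\label{dens}
\liminf_{n\to\infty}\frac{\log e_n}{\log n}\geq a\quad\text{almost surely.}
\end{equation}
\item For every $a\in(1,2)$ there is $p_0<1$ such that \eqref{dens} holds whenever $p,q\geq p_0$.
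\end{enumerate}
\end{thm}

Part (a) is elementary and is included for comparison. Together with part (b), it shows that for each ratio $r\in(0,1]$ the model has a sparse phase at small $p$ and a densifying phase at large $p$.

In the \emph{random order}, each fire gives the vertices independent uniform labels in $[0,1]$, and the waiting vertex with the smallest label is processed next.

\begin{thm}\label{quadratic}
Let $p>0$ and $q>2/3$, and use the random order. Conditionally on $G_{n_0}$ being complete, the following hold for all $n\geq n_0$ simultaneously, with probability tending to $1$ as $n_0\to\infty$.
\begin{enumerate}
\item We have $e_n\geq n^2/300$.
\item At least $95\%$ of the pairs of vertices of $G_n$ are at distance at most $3$.
\end{enumerate}
\end{thm}

The conditioning event has positive probability. So without conditioning, (a) and (b) hold for all large $n$ with positive probability, and $\E e_n$ is of order $n^2$. Part (b) bounds the effective diameter of \cite{lkf07}, which is the 90th percentile of the distances.

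We do not locate the transition, or prove that $\log e_n/\log n$ converges for all parameters. In particular, our results do not cover the values near $p=0.37$, $q=0.32$ at which exponents strictly between $1$ and $2$ are reported in \cite{lkf07}.

Section \ref{weight} bounds the mean size of a fire in an arbitrary graph, and Section \ref{as} deduces Theorem \ref{main}. Sections \ref{clique} and \ref{track} prove Theorem \ref{quadratic}. We will use two standard estimates throughout.

\begin{lem}\label{mart}
Let $A_1,A_2,\ldots$ be events adapted to a filtration, and let $\pi_i$ be the conditional probability of $A_i$ given the past.
\begin{enumerate}
\item For $x>0$, with probability at least $1-e^{-x}$ we have $\sum_{i\leq t}1_{A_i}\geq\frac12\sum_{i\leq t}\pi_i-x$ for all $t$.
\item Fix $\delta>0$. If $\pi_i\leq\pi$ for all $i$, then the probability that, for some $t\geq1$, at least $\delta t$ of $A_1,\ldots,A_t$ occur is at most $\sum_{t\geq1}(2\pi^\delta)^t$. This tends to $0$ with $\pi$.
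\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the maximal inequality to the non-negative supermartingale $\exp\sum_{i\leq t}(\pi_i/2-1_{A_i})$. Part (b) is a union bound over $t$ and the subsets of $\{1,\ldots,t\}$.
\end{proof}

\section{Degree weighting and the size of a fire}\label{weight}

In this section $G$ is any finite simple graph without isolated vertices, with ordered vertices and with $e$ edges, each pointing from a newer vertex to an older one. Let $f(w)$ be the expected size of a fire from $w$, and let $\Phi=\sum_wf(w)$.

In the partial duplication graph with parameter $p$, a child of $w$ has expected degree $pd(w)$. This is why the degree is an eigenvector in \cite{jordan}, and why the number of edges grows like $n^{2p}$. The next result resembles that relation.

\begin{prop}\label{meanfire}
In each of parts (b) and (c) of Theorem \ref{main}, the constants can be chosen so that $\Phi\geq ae$ for every $G$ and every order of processing.
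\end{prop}

No such bound holds vertex by vertex. We will discard the parts of $G$ where fires die out, and show that they carry little of the total degree. The deletion procedures are variants of the standard one for finding a subgraph of large minimum degree.

Given a set $H$ of vertices and $\delta,M>0$, say that a vertex $v$ with $d^+(v)>0$ is \emph{forward unlucky for $(H,\delta,M)$} if, when processed, it selects at most $M$ out-neighbours in $H$ and is left with at least $\delta d^+(v)$ unburned out-neighbours in $H$. Define \emph{backward unlucky} in the same way using in-neighbours.

\begin{lem}\label{unlucky}
For fixed $\delta$ and $M$, the conditional probability that the vertex about to be processed is forward unlucky tends to $0$ as $p\to1$, uniformly in $G$, $H$ and the past. The same holds for backward unlucky as $q\to1$.
\end{lem}

\begin{proof}
Reveal the selections one at a time. While at least $\delta d^+(v)$ out-neighbours in $H$ are unburned, each forward selection lies in $H$ with probability at least $\delta$. So for any $L$ the probability in question is at most $1-p^L+\pr(\mathrm{Bin}(L,\delta)\leq M)$. Let $p\to1$ and then $L\to\infty$. The backward case is identical.
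\end{proof}

\begin{proof}[Proof of Proposition \ref{meanfire} for part (c)]
Fix a small $\delta>0$. Starting from the set $H$ of all vertices, we delete vertices in stages $s=1,2,\ldots$. For $A\subseteq H$, let $A'$ consist of those $v\in A$ with fewer than $\delta d(v)$ neighbours in $H\setminus A$. In stage $s$, as long as there is a non-empty $A\subseteq H$ with $|A|\leq s$ and $|A'|>(1-\delta)|A|$, we delete $A'$ from $H$. Every vertex $w$ is deleted at some stage $s(w)$, since eventually we may take $A=H$.

An edge within $H$ which is destroyed by deleting $A'$ either joins $A'$ to $H\setminus A$ or lies inside $A$. There are at most $|A|^2/2\leq s|A'|/(2(1-\delta))$ of the second kind. Summing over deletions gives
\begin{equation}\label{peel}
e\leq2\delta e+\frac1{2(1-\delta)}\sum_ws(w).
\end{equation}

Suppose $s(w)\geq2$, let $H$ be the set remaining after stage $s(w)-1$, and run a fire from $w\in H$. By Lemmas \ref{unlucky} and \ref{mart}(b), if $p$ and $q$ are close enough to $1$, the following has probability at least $1-\delta$: for each $t\geq1$, fewer than $\delta t/2$ of the first $t$ processed vertices of $H$ are forward or backward unlucky for $(H,\delta,2/\delta)$.

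Assume this event, let $A=S\cap H$, and suppose $|A|<s(w)$. As stage $s(w)-1$ has finished, at least $\delta|A|$ vertices $v\in A$ have $\delta d(v)$ or more neighbours in $H\setminus A$, and these neighbours never burn. More than $\delta|A|/2$ of those vertices are not unlucky, so each of them selects more than $2/\delta$ vertices of $H$. This accounts for more than $|A|$ vertices of $A$, a contradiction.

Hence $f(w)\geq(1-\delta)s(w)$, which is also true when $s(w)=1$. By \eqref{peel}, $\Phi\geq2(1-\delta)^2(1-2\delta)e$, and we take $\delta$ small.
\end{proof}

When $q$ is small, the two directions have to be treated separately. Fix $q_0\in(0,1)$ and $\delta\in(0,1/6]$, and put $\gamma=q_0\delta^2/8$. For an integer $s\geq1$, two possibly overlapping vertex sets $(T,H)$ form an \emph{$s$-pair} if
\begin{itemize}
\item each $v\in T$ has $d^+(v)\geq s$, and has at least $\delta d^+(v)$ out-neighbours in $H$;
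\item each $u\in H$ has at least $\max(\delta d^-(u),\gamma s)$ in-neighbours in $T$.
\end{itemize}

\begin{lem}\label{pair}
There are $\eta\in(0,1)$ and $p_0<1$, depending only on $q_0$ and $\delta$, such that for $p\geq p_0$, $q\geq q_0$, any $s$-pair and any ambassador,
$$\pr\big(S\cap T\neq\emptyset,\ |S|<(1+\eta)s\big)\leq q_0\delta/2.$$
\end{lem}

\begin{proof}
Write $\pi=q_0\delta/2$, $k=|S\cap T|$ and $j=|S\cap H|$. If $u\in H$ is processed when at most $\gamma s/2$ vertices of $T$ are burned, then it has at least $\delta d^-(u)/2$ unburned in-neighbours in $T$. It therefore selects one with probability at least $\pi$. By Lemma \ref{mart}(a) with $x=\log(2/\pi)$, with probability at least $1-\pi/2$,
\begin{equation}\label{heads}
1\leq k\leq\gamma s/2\quad\text{implies}\quad j\leq Mk,\qquad\text{where }M=2(1+x)/\pi.
\end{equation}

Let $\eta=\min(\gamma/4,\delta/(4M))$. Call a processed vertex of $T$ \emph{weak} if it is forward unlucky for $(H,\delta/2,2M)$ or if its variable $X$ is less than $4/\eta$. For $p$ close to $1$, Lemmas \ref{unlucky} and \ref{mart}(b) show that, with probability at least $1-\pi/2$, for every $t\geq1$ fewer than $t/4$ of the first $t$ processed vertices of $T$ are weak. Assume this, \eqref{heads}, and $k\geq1$.

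If $k\leq2\eta s$ then $j\leq Mk\leq\delta s/2$. Every $v\in T$ then keeps at least $\delta d^+(v)/2$ unburned out-neighbours in $H$ throughout the fire. So each vertex of $S\cap T$ which is not weak selects more than $2M$ vertices of $H$. This gives $j>3Mk/2$, a contradiction. Thus $k>2\eta s$.

Suppose at least $k/4$ vertices of $S\cap T$ are not weak and have an out-neighbour outside $S$. Each of these made all its $X$ forward selections, so $|S|\geq k/\eta>2s$. Otherwise, more than $k/2$ vertices of $S\cap T$ have all their out-neighbours in $S$. The oldest of them has at least $s$ out-neighbours, and these are older still. Hence $|S|\geq s+k/2>(1+\eta)s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meanfire} for part (b)]
We will obtain $a<2$, so we may assume $\Phi\leq2e$. Call $v$ \emph{$\delta$-typical} if $d^+(v)\geq1$ and $v\in T$ for some $d^+(v)$-pair $(T,H)$. We claim that, for $p$ and $q$ as in Lemma \ref{pair},
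\begin{equation}\label{typical}
\sum_{v\ \delta\text{-typical}}d^+(v)\geq(1-3\delta)e.
\end{equation}

Start with both $T$ and $H$ equal to the whole vertex set. In stage $s=1,2,\ldots$, delete vertices one at a time from $T$ or from $H$ when they violate the corresponding condition, until an $s$-pair remains. Eventually both sets are empty. Charge each edge $v\to u$ to the deletion of $v$ from $T$ or of $u$ from $H$, whichever comes first. There are three reasons for a deletion.

Deletions caused by the thresholds $\delta d^+(v)$ and $\delta d^-(u)$ receive at most $2\delta e$ charges in total.

If $v$ is deleted from $T$ in stage $s$ because $d^+(v)<s$, then either $d^+(v)=0$, or $d^+(v)=s-1$ and $v$ is $\delta$-typical.

If $u$ is deleted from $H$ in stage $s$ because of the threshold $\gamma s$, it receives fewer than $\gamma s$ charges. For $s=1$ this means none. For $s\geq2$, the vertex $u$ belonged to an $(s-1)$-pair, and a fire from $u$ meets the set $T$ of that pair with probability at least $q_0\delta$. Lemma \ref{pair} gives $f(u)\geq q_0\delta(s-1)/2$, so $\gamma s\leq\delta f(u)/2$. These deletions receive at most $\delta\Phi/2\leq\delta e$ charges, and \eqref{typical} follows.

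By Lemma \ref{pair}, a fire from a $\delta$-typical vertex $v$ has size at least $(1+\eta(\delta))d^+(v)$ with probability at least $1-\delta$. Let $\eta_1=\eta(1/6)$ and $\delta'=\eta_1/24$, and take $p$ close enough to $1$ for both $1/6$ and $\delta'$. For a fire from $v$, write
$$f(v)=\E\min(|S|,d^+(v))+\E(|S|-d^+(v))_+.$$
Sum the first term over $\delta'$-typical vertices and the second over $\frac16$-typical vertices. By \eqref{typical},
$$\Phi\geq(1-\delta')(1-3\delta')e+\tfrac5{12}\eta_1e\geq(1+\eta_1/4)e.\qedhere$$
\end{proof}

\section{Almost sure densification}\label{as}

We now prove Theorem \ref{main}. For part (a), let $(X_i,Y_i)$ be the successive pairs drawn during a fire, continued independently after it ends. The size of the fire is at most the first $t$ for which $1+\sum_{i\leq t}(X_i+Y_i-1)=0$. These bounds are independent and identically distributed for different fires, with mean $1/(1-\mu)$ when $\mu<1$, so the strong law applies.

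If $q=0$, call the ambassador of a vertex its parent. By induction, every vertex links only to its ancestors. The parent relation defines a uniform random recursive tree, so $\E e_n\leq n(1+\log n)$. Markov's inequality and the Borel--Cantelli lemma along powers of $2$, together with $e_n\geq n-1$, complete part (a).

For parts (b) and (c), let $\Delta_n=e_{n+1}-e_n\leq n$ and $y_n=e_n/n$. Proposition \ref{meanfire} gives $\E(\Delta_n|\F_n)\geq ay_n$ for $n\geq2$. Since $y_n\geq1/2$,
$$\E(y_{n+1}-y_n|\F_n)=\frac{\E(\Delta_n|\F_n)-y_n}{n+1}\geq\frac{a-1}{2(n+1)}.$$
These lower bounds have infinite sum, and $y_{n+1}-y_n\leq1$. By optional stopping, for every $R>1$ the first time $\tau$ with $y_\tau\geq R$ is almost surely finite.

Fix $a'\in(1,a)$, choose $R_0>1$ with $a/(1+1/R_0)\geq a'$, and let $R>R_0$. When $y_n\geq R_0$,
$$\E\Big(\frac{e_n}{e_{n+1}}\Big|\F_n\Big)\leq1-\frac{\E(\Delta_n|\F_n)}{e_n+n}\leq1-\frac{a'}n\leq\Big(1+\frac1n\Big)^{-a'}.$$
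So $Z_n=n^{a'}/e_n=n^{a'-1}/y_n$, started at time $\tau$ and stopped when $y_n<R_0$, is a non-negative supermartingale. If it is stopped, its value exceeds $Z_\tau R/R_0$, and this has probability at most $R_0/R$. If it is never stopped, it almost surely converges to a finite limit, so that $\liminf e_n/n^{a'}>0$. Letting $R\to\infty$ and then $a'\to a$ gives \eqref{dens}.

\section{Fires in the presence of a large clique}\label{clique}

From now on we work under the assumptions of Theorem \ref{quadratic}, and condition on $G_{n_0}$ being complete. We take $n_0$ large in terms of $p$ and $q$, and always have $n\geq n_0$. The letter $c$ denotes positive constants depending only on $p$ and $q$. Put
$$\ell=\ell_n=\log n,\qquad\lambda=\lambda_n=n/\ell^{12}.$$

We define a set $B$ of \emph{big} vertices. The vertices $1,\ldots,n_0$ are big, and $n+1$ is big if it links to every vertex of
$$C_n=B\cap(2\lambda_n,n].$$
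Other vertices are \emph{small}. The \emph{core} is $K_n=B\cap(\lambda_n,n]$. Since $\lambda_n$ is increasing, $C_n$ is a clique. So is $B\cap(\lambda_n,n/4]$, because $2\lambda_m\leq\lambda_n$ for $n_0\leq m\leq n/4$. The core is the union of these two cliques.

Let $h_n(u)$ be the number of small in-neighbours of $u$ in $G_n$. We call $G_n$ \emph{regular} if
\begin{align}
|B\cap(x/2,x]|&\geq x/10\quad\text{for all real }x\in[1,n],\label{R1}\\
\sum_{u\in K_n}h_n(u)&\leq n\ell^2.\label{R2}
\end{align}
In this section we study one fire in a regular graph, and omit the subscript $n$. A core vertex $u$ is \emph{clean} if $h(u)\leq\sqrt n$. All but $\sqrt n\ell^2$ core vertices are clean, and a clean vertex has at most $\sqrt n$ in-neighbours outside the core.

We use the labels to hold some vertices back, in the manner of sprinkling \cite{aks}. Choose $\epsilon\in(0,1/4)$ such that
$$\nu=(1-2\epsilon)\frac q{1-q}>2.$$
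A vertex is \emph{prompt}, \emph{reserved} or \emph{late} according as its label lies in $[0,1-2\epsilon]$, $(1-2\epsilon,1-\epsilon]$ or $(1-\epsilon,1]$. We reveal a label when its vertex burns. The fire divides into \emph{bursts}: the first starts with the ambassador, and a new one starts each time a vertex which is not prompt is processed. At the end of a burst no prompt vertex is waiting.

The order within each of the three classes will play no part, and $\epsilon$ may be arbitrarily small. So Theorem \ref{quadratic} also holds for breadth first or depth first search when a small random proportion of the vertices is postponed in this way.

In the next two results we condition on all vertices of a fixed set $J$ being late, where $|J|\leq\ell$ and $J$ may be empty.

\begin{lem}\label{burst}
There is $\theta_0>1/2$ with the following property. Suppose a burst starts at a vertex with at least $n^{4/5}$ unburned in-neighbours in the core and at most $\sqrt n$ in-neighbours outside it. Then, with conditional probability at least $\theta_0$, the burst burns at least $\exp(\ell^{1/3})$ core vertices.
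\end{lem}

\begin{proof}
Let $U$ be the set of unburned core vertices at the start of the burst. As $U$ is a union of two cliques, at most $2y+2$ of its vertices have fewer than $y$ in-neighbours in $U$. Put $L=\lfloor\sqrt\ell\rfloor$ and $y_j=n^{4/5}\ell^{-j}$, so that $y_j\geq n^{7/10}$ for $j\leq L$.

Give the starting vertex level $0$. An in-neighbour selected by a vertex of level $j<L$ receives level $j+1$ if it is a clean prompt core vertex with at least $y_{j+1}$ in-neighbours in $U$. All vertices with a level are processed during the burst.

Until the burst has burned $\exp(\ell^{1/3})$ core vertices, a vertex of level $j$ has at least $(1-o(1))y_j$ unburned in-neighbours. At most $\sqrt n+\sqrt n\ell^2+|J|+2y_{j+1}+2=o(y_j)$ of these are outside the core, not clean, in $J$, or have too few in-neighbours in $U$. So each backward selection receives level $j+1$ with conditional probability at least $1-2\epsilon-o(1)$.

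Fix $\nu'\in(2,\nu)$. By thinning, we can couple the burst with a Galton--Watson tree with geometric offspring of mean $\nu'$ so that either the burst burns $\exp(\ell^{1/3})$ core vertices, or the vertices with levels contain the first $L$ generations of the tree. The tree survives with probability $1-1/\nu'>1/2$. Given survival, its generation $L$ has size at least $2^L>\exp(\ell^{1/3})$ with probability $1-o(1)$.
\end{proof}

We measure how closely a vertex is attached to the core by
$$\sigma(u)=\sigma_n(u)=\begin{cases}1&u\in K,\\ (k(u)-\ell^2)_+/d^-(u)&u\notin K,\end{cases}$$
where $k(u)$ is the number of in-neighbours of $u$ in $K$, and $0/0=0$. The next result says that a fire either has little contact with the core or burns the whole of $C$.

\begin{prop}\label{fire}
For any ambassador, the following both hold with probability at least $1-n^{-2}$.
\begin{enumerate}
\item If $|S\cap K|\leq n/\ell$ and $J=\emptyset$, then $\sum_{u\in S}\sigma(u)\leq\ell^2$.
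\item If $|S\cap K|>n/\ell$, call the burst in which the number of burned core vertices passes $n/\ell$ the main burst. Then all of $C$ burns, and does so before any late vertex is processed after the main burst.
\end{enumerate}
Moreover, if the ambassador is in $K$, then with probability at least $c$ the first burst is the main burst.
\end{prop}

\begin{proof}
\emph{A test function.} For $v\in C$ let $x(v)$ be the number of big vertices newer than $v$, all of which are in-neighbours of $v$. Let $c_0=\min(p,q)/2000$. Define $g(v)=\max(c_0,x(v)/n)$ for clean $v\in C$, $g(v)=c_0$ on the rest of $K$, and $g(v)=0$ outside $K$. When $u$ is processed, let $D(u)$ be the sum of $g$ over the prompt vertices which it selects, and let $m(u)$ be the conditional mean of $D(u)$. Fix $\eta\in(0,1/3)$ with $1+3\eta<\nu/2$. We claim that, while at most $n/\ell$ core vertices are burned,
\begin{equation}\label{drift}
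m(u)\geq(1+3\eta)g(u)\quad\text{for }u\in K.
\end{equation}

The set $Z=B\cap(n/8,n/4]$ lies in both cliques, so each of its vertices is adjacent to the rest of the core. By \eqref{R1}, at least $n/50$ vertices of $Z\setminus J$ are clean and unburned, and $g\geq1/10$ on them. Each is selected by $u$ with probability at least $\min(p,q)/n$, and is prompt with probability at least $1/2$. Hence $m(u)\geq2c_0$, which proves \eqref{drift} when $g(u)=c_0$.

Otherwise $u\in C$ is clean and $x=x(u)>c_0n$. On the big in-neighbours of $u$, the function $x(\cdot)$ takes the values $0,\ldots,x-1$. Only $o(n)$ of them are burned, not clean or in $J$, and $u$ has at most $\sqrt n$ other in-neighbours. So $m(u)\geq(\nu-o(1))x/(2n)$, and \eqref{drift} follows.

For any processed vertex $u$, let $g_+$ and $g_-$ be the mean contributions to $D(u)$ of one forward and one backward selection, taken to be zero if none is possible. Then $m(u)\geq pg_++qg_-$. As $D(u)\leq X+Y$, conditionally on the past we have
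$$\E D(u)^2\leq(g_++g_-)\E(X+Y)^2\leq m(u)\,\frac{\E(X+Y)^2}{\min(p,q)}.$$
Using $e^{-z}\leq1-z+z^2/2$, we find a constant $\kappa>0$ for which
$$M=\exp\Big(\kappa\sum_{u\text{ processed}}\big((1-\eta)m(u)-D(u)\big)\Big)$$
is a supermartingale as the fire proceeds.

At the end of a burst, all selected prompt vertices have been processed. Hence $\sum D(u)\leq\sum g(u)-g(w)$, where the sums are over processed vertices and $w$ is the ambassador. If at most $n/\ell$ core vertices are burned at that moment, \eqref{drift} gives
\begin{equation}\label{logM}
\log M\geq\kappa g(w)+\kappa\eta c_0\,\#\{u\in K\text{ processed}\}+\kappa(1-\eta)\sum_{u\notin K\text{ processed}}m(u).
\end{equation}
If $w\in K$, the maximal inequality shows that the first burst ends in this way with probability at most $e^{-\kappa c_0}$. This proves the last assertion.

\emph{Part (a).} With probability at least $1-\exp(-\ell^{3/2})$ we have $\log M\leq\ell^{3/2}$ throughout, and we assume this. Under the hypotheses of (a), applying \eqref{logM} at the end of the fire gives $|S\cap K|=O(\ell^{3/2})$, which is less than $\ell^2$. Consequently $m(u)\geq qc_0\sigma(u)/2$ for every $u\in S\setminus K$. A second use of \eqref{logM} gives $\sum_{u\in S}\sigma(u)=O(\ell^{3/2})$, proving (a).

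\emph{Part (b).} We use Lemma \ref{mart}(a) with $x=\ell^2$ a total of $O(n)$ times, and assume all its conclusions. The overall exceptional probability is then less than $n^{-2}$.

Let $A_1=B\cap(\lambda,2\lambda]$ and $A_2=B\cap(2\lambda,4\lambda]$, each of size at least $\lambda/5$. Consider the end of the main burst. More than $n/\ell$ core vertices have burned, so at least $cn/\ell$ of them are prompt and have been processed. While at most half of $Z$ is burned, each processed core vertex selects a vertex of $Z$ with probability at least $c$. So at least $cn/\ell$ vertices of $Z$ have burned, and, with a smaller $c$, at least $cn/\ell$ have been processed. While at most half of $A_i$ is burned, each processed vertex of $Z$ selects a vertex of $A_i$ with probability at least $c\lambda/n$. So at least $c\lambda/\ell$ vertices of $A_i$ have burned, and, again with a smaller $c$, at least $c\lambda/\ell$ of these are reserved.

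By \eqref{logM}, at most $\ell^2$ core vertices were processed before the main burst. At most one reserved vertex is processed during it. Hence at its end each of $A_1$ and $A_2$ contains at least $n/\ell^{14}$ clean, reserved, waiting vertices. Each of these starts a burst before the next late vertex is processed.

At most $n\exp(-\ell^{1/3})$ bursts can burn $\exp(\ell^{1/3})$ vertices. By Lemma \ref{burst}, and Lemma \ref{mart}(a) applied to the sequence of bursts, at most $n/(2\ell^{14})$ bursts start at a clean vertex with $n^{4/5}$ or more unburned in-neighbours in the core. So in each $A_i$, at least $n/(2\ell^{14})$ of our reserved vertices have at most $2n^{4/5}$ unburned in-neighbours when they are processed.

Fix $v\in C$. It links to all of $A_1$ if $v\leq4\lambda$, and to all of $A_2$ otherwise. If $v$ stayed unburned while the reserved vertices were processed, it would escape at least $n/(2\ell^{14})$ steps, each of which burns it with probability at least $q/(2n^{4/5})$. These probabilities sum to more than $2\ell^2$, contrary to Lemma \ref{mart}(a).
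\end{proof}

Call a vertex \emph{good} in $G_n$ if it has at least $n^{4/5}$ in-neighbours in $C_n$ and at most $\sqrt n$ in-neighbours outside $K_n$.

\begin{cor}\label{ignite}
There are constants $\theta\in(1/2,1)$ and $c_1\in(0,1)$ such that the following hold, conditionally on $\F_n$, whenever $G_n$ is regular.
\begin{enumerate}
\item Given any good ambassador, $n+1$ is big with probability at least $\theta$.
\item Let $u_k\to u_{k-1}\to\cdots\to u_0$ be a directed path with $u_0\in C_n$ and $0\leq k\leq\ell$. Then
$$\pr(n+1\text{ is big and links to }u_k\,|\,\F_n)\geq c_1^{k+1}\prod_{i<k}\frac1{1+h_n(u_i)}.$$
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{burst}, a fire from a good vertex burns more than $\ell^2$ core vertices with probability at least $\theta_0$. Proposition \ref{fire} with $J=\emptyset$ then gives (a).

For (b), take $J=\{u_0,\ldots,u_{k-1}\}$, whose vertices are all late with probability $\epsilon^k$. The ambassador lies in $K\setminus J$ with probability at least $1/20$. So by Proposition \ref{fire}, with conditional probability at least $c$, all of $C$ burns before any vertex of $J$ is processed.

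Every big in-neighbour of $u_i$ is in $C$. Therefore, if $u_i$ is subsequently processed while $u_{i+1}$ is unburned, it selects $u_{i+1}$ with conditional probability at least $q/(1+h(u_i))$. There is at most one such trial for each $i$, so with probability at least $\prod_{i<k}q/(1+h(u_i))$ none of them fails. In that case the whole path burns, since $u_0$ does.
\end{proof}

\section{Vertex tracking and quadratic growth}\label{track}

To prove Theorem \ref{quadratic} we show that the graph remains regular. Call the ambassador of a vertex $v>n_0$ its \emph{parent}; the initial vertices have none. Define the \emph{depth} $j(v)$ to be $0$ if $v$ is big, and one more than the depth of the parent of $v$ otherwise.

Along the line of a tracked vertex, the depth either rises by one or falls to zero. By Corollary \ref{ignite}(a), it falls with probability at least $\theta$ whenever the current vertex is good. We will show that nearly all vertices of depth less than $k_n$ are good, where
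$$k_n=\lfloor\alpha\log_2\ell_n\rfloor.$$
Here we choose $\rho\in(2,1/(1-\theta))$, which is possible because $\theta>1/2$, and then $\alpha<1$ with $\alpha\log_2\rho>1$.

Let $b_n(u)$ be the number of big in-neighbours of $u$ in $G_n$. Define the \emph{load} $\Lambda_n(u)$ to be the sum of $\sigma_m(u)$ over those $m<n$ for which $m+1$ is small and links to $u$. Below, a conditional probability that an initial vertex is big, or links to an older vertex, is taken to be $1$.

\begin{lem}\label{events}
With probability tending to $1$ as $n_0\to\infty$, the following hold for all $n\geq n_0$.
\begin{enumerate}
\item If $G_n$ is regular and $n+1$ is small, then its fire satisfies $\sum_{u\in S}\sigma_n(u)\leq\ell^2$.
\item For all integers $1\leq u\leq n$,
\begin{align*}
|B\cap(u,n]|&\geq\frac12\sum_{m=u}^{n-1}\pr(m+1\in B\,|\,\F_m)-\ell^2,\\
b_n(u)&\geq\frac12\sum_{m=u}^{n-1}\pr(m+1\in B,\ m+1\to u\,|\,\F_m)-\ell^2.
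\end{align*}
\item Each $u\in(2\lambda_n,n]$ has at most $\ell^{14}$ descendants in $G_n$, including itself.
\item At most $n/\ell^2$ vertices of $G_n$ are in $[1,2\lambda_n]$ or within $k_n$ generations below it.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{fire} and Lemma \ref{mart}(a) by union bounds.

In a uniform random recursive tree, the number of descendants of $u$ is given by a P\'olya urn. At time $n$ it exceeds an integer $s\leq n-u$ with probability
$$\prod_{i<s}\frac{n-u-i}{n-1-i}\leq e^{-s(u-1)/n}.$$
Removing the parents of the initial vertices only reduces this number, so a union bound gives (c).

For (d), consider $n\in[N,2N]$ and let $m=\lfloor2\lambda_{2N}\rfloor$. Given $m<v_1<\cdots<v_i$, the probability that these vertices form a line of descent starting from a parent in $[1,m]$ is at most $m\prod_t(v_t-1)^{-1}$. With $H=1+\log(2N/m)$, the expected number of vertices counted in (d) for some $n\in[N,2N]$ is therefore at most
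$$m\sum_{i\leq k_{2N}}\frac{H^i}{i!}\leq m2^{k_{2N}}e^{H/2}=O\big(N(\log N)^{-5}\big).$$
By Markov's inequality, (d) fails in this range with probability $O((\log N)^{-3})$. Now sum over $N=2^in_0$, $i\geq0$.
\end{proof}

Say that time $n$ is \emph{sound} if $G_n$ is regular and at most $3n/\ell^2$ of its vertices have depth less than $k_n$ and are not good.

\begin{lem}\label{sound}
Suppose that the conclusions of Lemma \ref{events} hold and that $G_m$ is regular for $n_0\leq m\leq n$. Then time $n$ is sound.
\end{lem}

\begin{proof}
By Lemma \ref{events}(a), $\sum_u\Lambda_n(u)\leq n\ell^2$, so at most $n\ell^{-16}$ vertices have load greater than $\ell^{18}$. Discard those which are newer than $2\lambda_n$, together with their descendants. Also discard the vertices counted in Lemma \ref{events}(d), and the vertices newer than $n-n^{9/10}$. By Lemma \ref{events}(c) and (d), we have discarded at most $3n/\ell^2$ vertices.

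Let $v$ be a remaining vertex of depth $k<k_n$, and let $v=u_k\to\cdots\to u_0$ be its line of ancestors back to a big vertex. Then $u_0>2\lambda_n$, and every $u_i$ has load at most $\ell^{18}$. Put
$$\phi_i=c_1^{i+1}\prod_{t<i}\frac1{1+h_n(u_t)}.$$
Since $h_m\leq h_n$ and $\lambda_m\leq\lambda_n$, Corollary \ref{ignite}(b) and Lemma \ref{events}(b) give
\begin{equation}\label{gain}
b_m(u_i)\geq\phi_i(m-u_i)/2-\ell^2\qquad\text{for }\max(u_i,n_0)\leq m\leq n.
\end{equation}

Let $i\geq1$. The big in-neighbours of $u_i$ in $G_m$ all lie in $K_m$, and its in-degree is at most $m-u_i$. So \eqref{gain} implies $\sigma_m(u_i)\geq\phi_i/4$ once $m-u_i\geq8\ell^2/\phi_i$. Before that time $u_i$ gains at most one small in-neighbour per step, and afterwards each one adds at least $\phi_i/4$ to its load. Hence
\begin{equation}\label{small}
1+h_n(u_i)\leq2+(8\ell^2+4\ell^{18})/\phi_i\leq c_1\ell^{19}/\phi_i.
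\end{equation}
This also holds for $i=0$, because $h_n(u_0)=\Lambda_n(u_0)$.

It follows that $\phi_{i+1}\geq\phi_i^2\ell^{-19}$, and by induction $\phi_i\ell^{-19}\geq(c_1\ell^{-19})^{2^i}$. As $2^k\leq\ell^\alpha$ with $\alpha<1$, we obtain $\phi_k\geq n^{-o(1)}$, uniformly in $v$. Now \eqref{small} gives $h_n(v)\leq\sqrt n$, and \eqref{gain} with $n-v\geq n^{9/10}$ gives $b_n(v)\geq n^{4/5}$. All big in-neighbours of $v$ are in $C_n$, so $v$ is good.
\end{proof}

Let $\tau$ be the first time which is not sound, with $\tau=\infty$ if there is none. We apply a Foster--Lyapunov argument to the depth of a uniformly chosen vertex.

\begin{lem}\label{lyapunov}
With probability tending to $1$ as $n_0\to\infty$, at least $98\%$ of the vertices of $G_n$ are good for every $n\in[n_0,\tau)$.
\end{lem}

\begin{proof}
Take the test function $V_n(j)=\min(1,\rho^{\,j-k_n})$, and let
$$F_n=\frac1n\sum_{v\leq n}V_n(j(v)).$$
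Let $n<\tau$, and condition on $\F_n$ and on an ambassador of depth $j$. If it is good, the expectation of $V_n(j(n+1))$ is at most
$$V_n(0)+(1-\theta)V_n(j+1)\leq\rho^{-k_n}+V_n(j).$$
If $j\geq k_n$, the expectation is at most $1=V_n(j)$. The remaining ambassadors have total probability at most $3/\ell^2$. Since $V_{n+1}\leq V_n$, we deduce that
$$\E(F_{n+1}|\F_n)\leq F_n+\zeta_n,\qquad\text{where }\zeta_n=\frac{\rho^{-k_n}+3\ell_n^{-2}}{n+1}.$$
The series $\sum\zeta_n$ converges because $\alpha\log_2\rho>1$. Thus $F_n+\sum_{m\geq n}\zeta_m$, stopped at $\tau$, is a non-negative supermartingale. Its initial value tends to $0$ as $n_0\to\infty$, since $F_{n_0}=\rho^{-k_{n_0}}$.

By the maximal inequality, with probability tending to $1$ we have $F_n\leq1/100$ for all $n<\tau$. Then at most $n/100$ vertices have depth $k_n$ or more. By soundness, at most $n/100$ others fail to be good.
\end{proof}

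\begin{proof}[Proof of Theorem \ref{quadratic}]
Assume the conclusions of Lemmas \ref{events} and \ref{lyapunov}. We show by induction that $\tau=\infty$. Suppose that all times in $[n_0,n)$ are sound.

At each of these times, Lemma \ref{lyapunov} and Corollary \ref{ignite}(a) show that the next vertex is big with conditional probability at least $0.98\theta>0.49$. By Lemma \ref{events}(b), for $n_0<x\leq n$,
$$|B\cap(x/2,x]|\geq0.245(x/2-1)-(\log x)^2\geq x/10.$$
For $x\leq n_0$ the bound $x/10$ holds because all initial vertices are big. So \eqref{R1} holds at time $n$. For $u\in K_n$ we have $h_n(u)=\Lambda_n(u)$, so Lemma \ref{events}(a) gives \eqref{R2}. Hence $G_n$ is regular, and time $n$ is sound by Lemma \ref{sound}.

For every $n\geq n_0$, the clique $C_n$ therefore has at least $n/10$ vertices, which gives part (a). At least $98\%$ of the vertices are good, and each good vertex has a neighbour in $C_n$. Any two good vertices are thus at distance at most $3$, which gives part (b).
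\end{proof}

\end{document}
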